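# Laminar Length of Type-I Intermittency under Noise with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average laminar length of type-I intermittency in the closed channel ($\epsilon<0$) is obtained for the discrete map itself, with arbitrary reinjection and a noise spectrum that behaves as $|\omega|^{1-2H}$ at low frequency. We prove that the white-noise barrier $|\epsilon|^{3/2}$ becomes $|\epsilon|^{1+H}$ for every $0<H<1$. For $1/2\le H<1$, which covers short and long memory, we determine the laminar length with relative error tending to zero. The prefactor is $A_H/\sqrt{a|\epsilon|}$, where $A_H$ depends only on $H$ and $A_{1/2}=\pi$. The same formula is proved for a class of non-Gaussian noises.

---

Intermittency is the route to chaos in which long, nearly regular (laminar) stretches of a signal are interrupted by short bursts. In the type-I case the orbit creeps through a channel of width $\epsilon$, and the average laminar length grows as $\epsilon^{-1/2}$ [1]. Noise keeps the bursts alive after the channel has closed [2,3]. For this regime Kye and Kim [4] replaced the map by a white-noise Langevin equation, fixed the reinjection point, and obtained

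$$\langle l\rangle\simeq\frac{\pi}{\sqrt{a|\epsilon|}}\exp\Big\{\frac{4|\epsilon|^{3/2}}{3\sqrt a\,D}\Big\}.\tag{1}$$

The white-noise theory now includes an Airy-function formula for all $\epsilon$ with corrections to scaling [5], the distribution of laminar lengths [6], and weak-noise rates for maps [7]. Noise with short memory is expected to act as white noise near the bifurcation [8], and path-integral prefactors are available for exponentially correlated noise [9].

Less is known when the memory outlasts the passage through the channel, because the Fokker–Planck method is then unavailable. Escape has been studied by simulation and approximation [10,11], and asymptotically for linear models [12]. Near a fold the linearized variance scales as $|\epsilon|^{-H}$ [13], which suggests a barrier $|\epsilon|^{1+H}$. The closest rigorous results known to us concern Schrödinger operators with fractional Gaussian potentials [14,15]. Through the Riccati substitution they correspond to the leading exponent of the continuous-time quadratic model, without a prefactor.

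In this Letter we prove, for the map itself and a noise spectrum $S(\omega)$, that

$$\langle l\rangle\sim\frac{A_H}{\kappa}e^{\Phi/D},\qquad \Phi\sim\Phi_0=\frac{c_H|\epsilon|^{3/2}}{\sqrt a\,S(\kappa)},\qquad \kappa=\sqrt{a|\epsilon|}.\tag{2}$$

Here $\Phi$ is the least action of an escape, and $\sim$ means that the ratio tends to one. The exponent is established for all $H$ in Eq. (12), the prefactor for $H\ge1/2$ in Eq. (24), and the non-Gaussian version in Eq. (25). We draw on the optimal-fluctuation method [16], Melnikov's splitting function [17] and Rice's counting of maxima [18].

The local map is

$$x_{n+1}=f(x_n)+\epsilon+\sqrt{2D}\,\xi_n.\tag{3}$$

The function $f$ is smooth on $[x_l,x_u]$, where $x_l<0<x_u$, with $f',f''>0$ and $f(x)=x+ax^2+O(x^3)$. An iterate below $x_l$ is put back at $x_l$. An iterate above $x_u$ counts as a burst and is replaced, by any rule, with a point of $[x_l,x_r]$, where $x_r<0$ is fixed. We define $\langle l\rangle$ as the long-time ratio of iterations to bursts. If this ratio has no limit, the statements hold almost surely for both its upper and lower limits.

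Until stated otherwise, $\xi_n$ is a centered stationary Gaussian sequence with covariance $\frac1{2\pi}\int_{-\pi}^{\pi}S(\omega)e^{in\omega}d\omega$. We assume that $S$ is bounded outside each neighborhood of $0$, and regularly varying at $0$ with index $1-2H$, where $0<H<1$. Thus any continuous spectrum with $S(0)>0$ has $H=1/2$. The action is

$$\Phi=\inf_h\frac1{8\pi}\int_{-\pi}^{\pi}\frac{|\hat h(\omega)|^2}{S(\omega)}d\omega,\tag{4}$$

taken over sequences $h_n$ which, in place of $\sqrt{2D}\xi_n$, carry an orbit from $x_r$ to a burst.

Write $(\cdot,\cdot)$ for the $L^2(\mathbb R)$ product and $\|\psi\|^2=\int(\psi'^2+\psi^2)$. Put

$$v^2=\sup_{\|\psi\|=1}\big(\psi^2,|\partial_t|^{1-2H}\psi^2\big),\qquad c_H=\frac1{4v^2},\qquad K=v^{-2}|\partial_t|^{1-2H}.\tag{5}$$

All limits are taken as $\epsilon\to0^-$ and $\Phi_0/D\to\infty$. The letters $c,C$ denote positive constants.

In the variables $y=ax/\kappa$ and $t=n\kappa$, Eq. (3) reads

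$$y(t+\kappa)=F(y(t))+\kappa\zeta(t),\qquad F(y)=y+\kappa b(y),\qquad \zeta=X/u,\tag{6}$$

where $u^2=2\Phi_0/D$ and $X(t)=\xi_n/\big(v\sqrt{\kappa S(\kappa)}\big)$. Lattice functions are identified with step functions. The drift $b$ is convex and satisfies $b\ge cy^2-1$. On bounded sets it equals $y^2-1+O(\kappa)$, together with its derivatives. A *supersolution* satisfies Eq. (6) with $\ge$. Since $F$ is increasing, an orbit that starts below a supersolution stays below it.

If $p_n$ is the integral of $p$ over the $n$th lattice cell, the variance of $(X,p)$ is

$$(p,K_\kappa p)=\frac1{2\pi v^2}\int_{|\omega|<\pi/\kappa}\frac{S(\kappa\omega)}{S(\kappa)}\Big|\sum_np_ne^{i\omega n\kappa}\Big|^2d\omega.\tag{7}$$

By Potter's bounds [19], the ratio of spectra is at most $C(|\omega|^\beta+|\omega|^{-\beta})$ for some $\beta<1$. The sum is at most $C\|p\|_{BV}\min(1,|\omega|^{-1})$, where $\|p\|_{BV}$ is the $L^1$ norm plus the total variation. It differs from $\hat p(\omega)$ by at most $\kappa|\omega|\|p\|_1$. Hence $(p,K_\kappa p)\to(p,Kp)$ uniformly on $BV$-bounded sets, which include $\{\psi^2:\|\psi\|=1\}$. Also $\mathrm{Var}\int_t^{t+s}X\le Cs^{1-\beta}$ for $s\le1$.

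Put $\alpha=(1-\beta)/4$, $L_0=u^3$ and $L=u^4$, with lengths rounded to the lattice. We measure a forcing on an interval $J$ by

$$[\zeta]_J=\sup\Big\{s^{-\alpha}\Big|\int_t^{t+s}\zeta\Big|:\ [t,t+s]\subset J,\ s\le1\Big\}.$$

Let $[\zeta]_*$ and $[\zeta]_\tau$ be the same supremum over the whole line, with the additional divisors $\max(1,|t|/3L)$ and $1+|t-\tau|$ respectively. Integration by parts gives $|(\zeta,p)|\le C[\zeta]_J\|p\|_{BV}$ for $p$ supported in $J$.

The Borell–TIS inequality [20] states that the supremum of a centered Gaussian field with variances at most $s^2$ exceeds its mean by $x$ with probability at most $e^{-x^2/2s^2}$. Together with Dudley's entropy bound [20], it gives, for each fixed $\delta>0$,

$$E[X]_*\le C\sqrt{\ln u},\qquad P([X]_*>\delta u)\le e^{-c\delta^2u^2},\qquad Ee^{c[X]_\tau^2}\le C.\tag{8}$$

Fix a large $\Lambda$ with $P([\zeta]_*>\Lambda)\le e^{-u^2}$, and then a constant $M$ large compared with $\Lambda$. A *passage* is an orbit segment for the forcing $\zeta+\gamma$ that starts at $-M$, stays in $[-M,M]$, and ends by exceeding $M$. The margin is $\gamma=2M/L_0$ for the random forcing and $\gamma=0$ for deterministic ones.

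Three properties hold where $[\zeta]\le\Lambda$.

(a) *An orbit with no burst in an interval satisfies $|y|\le M$ there, except during the first and last unit of time.*

Subtract from $y$ the primitive of $\zeta$ over a unit interval. While the difference exceeds $M/2$ in modulus, it increases at a rate at least $c$ times its square. It therefore crosses either outer region in a time $O(1/M+\kappa\ln\kappa^{-1})$.

(b) *A passage on $[t_1,t_2]$ yields a function $\psi$, supported in $[t_1-1,t_2+1]$, with $\|\psi\|=1$ and $(\zeta,\psi^2)\ge1-o(1)$.*

The steps of the passage are $O(\kappa^\alpha)$, so its linear interpolation obeys $y'=y^2-1+\zeta+o(1)$. For $\psi=\exp(-\int y)$, differentiation of $y\psi^2$ gives

$$\int_{t_1}^{t_2}\zeta\psi^2=(1+o(1))\int_{t_1}^{t_2}(\psi'^2+\psi^2)+y\psi^2\Big|_{t_1}^{t_2}.\tag{9}$$

The boundary term is at least $M(\psi(t_1)^2+\psi(t_2)^2)$. Extending $\psi$ linearly to zero over unit intervals costs at most $C(1+\Lambda)\psi(t_i)^2$ at each end, which this term absorbs. It remains to normalize $\psi$.

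(c) *If $(\zeta,\psi^2)\ge1+\delta$ for a fixed compactly supported $\psi$ with $\|\psi\|=1$, then every orbit bursts within unit distance of the smallest interval containing the support.*

Otherwise (a) applies, and $y'=y^2-1+\zeta+o(1)$ on that interval. Then $(\zeta,\psi^2)=\int(\psi^2-2y\psi\psi'-y^2\psi^2)+o(1)\le1+o(1)$, a contradiction.

These properties remove the reinjection rule from the problem. Cover the time axis by blocks of length $2L$ that overlap by $L_0$. On the part of each block lying in a given completed laminar phase, start an orbit at $-M$, with forcing $\zeta+\gamma$ and with values below $-M$ reset to $-M$.

Suppose that none of these orbits exceeds $M$, and join them by linearly varying convex combinations across the overlaps. Since $F$ is convex, the joining costs at most $2M/L_0=\gamma$ in the forcing. The result is a supersolution in $[-M,M]$ that starts above the reinjected point, so the phase could not end. Every completed laminar phase therefore contains a passage lying in one block.

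Let $N$ be the largest number of disjoint passages in $J=[-L,L]$. The noise is mixing, so the ergodic theorem gives

$$\frac{P(\text{every orbit bursts in }J)}{2L}\le\frac1{\kappa\langle l\rangle}\le\frac{EN}{2L-L_0}.\tag{10}$$

A passage of duration $s\le1$ requires $2M\le Cs+[\zeta]_Js^\alpha$. Hence

$$N\le CL(1+[\zeta]_J)^{1/\alpha},\tag{11}$$

and every moment of $N$ is bounded by a power of $u$.

The exponent now follows. The field $(X,\psi^2)$, indexed by unit $\psi$ supported in $[-L-1,L+1]$, has variances at most $1+o(1)$ and expected supremum $O(\sqrt{\ln u})$. By (b) and Borell–TIS, $P(N\ge1)\le e^{-(1-o(1))u^2/2}$. Hölder's inequality and Eq. (11) give the same bound for $EN$. For the opposite bound, apply (c) to a compactly supported near-maximizer of Eq. (5). The Gaussian event in (c) then has probability $e^{-(1+O(\delta))u^2/2}$.

For the action, let $\|h\|_\kappa$ be the Cameron–Martin norm of $X$. It satisfies $|(h,p)|\le\|h\|_\kappa(p,K_\kappa p)^{1/2}$ and $[h]_{\mathbb R}\le C\|h\|_\kappa$. Eq. (4) says that $\Phi=m^2\Phi_0$, where $m$ is the infimum of $\|h\|_\kappa$ over forcings that produce a burst. Property (b) gives $m\ge1-o(1)$. Property (c), applied to a multiple of $K_\kappa\psi^2$, gives $m\le1+o(1)$. We have proved that, **for Gaussian noise and every $0<H<1$,**

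$$\ln\big(\kappa\langle l\rangle\big)\sim\frac{\Phi}{D}\sim\frac{c_H|\epsilon|^{3/2}}{\sqrt a\,S(\kappa)\,D}.\tag{12}$$

From now on $1/2\le H<1$. To find the prefactor we need the maximizer of Eq. (5), which solves a one-dimensional Choquard equation. Uniqueness theorems for Choquard equations have appeared recently [21]. We include a proof of the case needed here and claim no priority for it.

Existence follows by concentration-compactness [22]. Since $(p,Kp)\le C\|p\|_1^{4H-2}\|p\|_2^{4-4H}$, a maximizing sequence has, after translations, a weak limit $\psi\neq0$. The remainder decouples from $\psi$ in both the norm and the quartic form, so $1\le\|\psi\|^4+(1-\|\psi\|^2)^2$. Thus $\|\psi\|=1$ and the convergence is strong.

The modulus of a maximizer is again a maximizer, and by the Euler–Lagrange equation it has no zeros. Up to sign, a maximizer $\phi$ is therefore positive, with

$$-\phi''+\phi=V\phi,\qquad V=K\rho,\qquad \rho=\phi^2,\qquad (\rho,V)=1.\tag{13}$$

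It is smooth, and $V$ vanishes at infinity. The function $Y=-\phi'/\phi$ satisfies $Y'=Y^2-1+V$, $\rho'=-2Y\rho$ and $Y(\pm\infty)=\pm1$.

The operator $\mathcal L=1-\partial_t^2-V$ has ground state $\phi$. It is therefore coercive on the space $\mathcal W$ of functions orthogonal to $\phi$ for the norm $\|\cdot\|$. On $\mathcal W$ consider

$$2\phi K(\phi w)=q\,\mathcal Lw,\qquad q_0\ge q_1\ge\dots\ge0.\tag{14}$$

Let $\mathcal E(\psi)=\|\psi\|^2-(\psi^2,K\psi^2)^{1/2}\ge0$, and let $\mathcal E_2(w)$ be the coefficient of $s^2$ in $\mathcal E(\phi+sw)$. On $\mathcal W$ we have $\mathcal E_2(w)=(w,\mathcal Lw)-2(\phi w,K\phi w)$. Hence $q_0=1$, with eigenfunction $\phi'$.

We claim that *$\phi$ is unique up to translation and $q_1<1$*. For $H=1/2$ this follows from the explicit solution given after Eq. (24). For $H>1/2$, $K$ is convolution with a multiple of $|t|^{2H-2}$. The strict rearrangement inequality [23] then makes $\phi$ even and decreasing after a translation. The maximum principle, applied to $-\phi'$, gives $\phi'<0$ for $t>0$ and $\phi''(0)<0$.

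For any $\psi$ of this shape with $\int\psi^2=1$, define the height function $g$ by $\int\min(\psi^2,g(\mu))=\mu$. Delgadino, Yan and Yao proved that the interaction $(\psi^2,K\psi^2)$ is concave under linear interpolation of $g$ [24, Sec. 2]. If $t$ is the half-width of the layer at height $g(\mu)$, then $g'=1/(2t)$ and $(\psi^2)'(t)=-2g'^3/g''$. Consequently

$$\int\psi'^2=\int_0^1G\,d\mu,\qquad G=\frac{g'^4}{g\,g''}.\tag{15}$$

In terms of the relative increments $e_0,e_1,e_2$ of $g,g',g''$, the second differential of $G$ is

$$G\,[(4e_1-e_0-e_2)^2-4e_1^2+e_0^2+e_2^2],$$

which is positive definite. Let $g_0$ belong to a maximizer, $g_1$ to any $\psi$ of the above shape, and $g_{1/2}$ be their mean. Since $\mathcal E(g_0)=0\le\mathcal E(g_{1/2})$,

$$\mathcal E(g_1)\ge\int_0^1\big[G(g_0)+G(g_1)-2G(g_{1/2})\big]d\mu.\tag{16}$$

The right side is positive unless $g_1=g_0$, which proves uniqueness.

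Next apply Eq. (16) to the normalization of $\phi+sw$, with $w$ even, smooth and compactly supported. If $\dot p$ is the first variation of the normalized density, that of the height is $\dot g(\mu)=t^{-1}\int_0^t\dot p$. Fatou's lemma gives $\mathcal E_2(w)\ge\int c(\mu)\dot g(\mu)^2d\mu$, with $c(\mu)>0$ independent of $w$. By density and Fatou's lemma again, this holds for all even $w$. An even $w\in\mathcal W$ with $q=1$ thus has $\dot p=0$, so it is proportional to $\phi$ and vanishes.

On odd functions restricted to $t>0$, the compact operator $(1-\partial_t^2)^{-1}(V+2\phi K\phi)$ improves positivity. Its eigenvalue $1$ has the positive eigenfunction $-\phi'$ and is therefore simple. This proves the claim. We put

$$\lambda=(\rho',K\rho'),\qquad \Delta=\prod_{j\ge1}(1-q_j).\tag{17}$$

Convergence of the product will be seen below.

We return to the map and decide which forcings near $V$ produce a burst. Suppose that $\bar Y$ is uniformly close to $Y(\cdot-\tau)$ and that, with a small residual $\sigma$,

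$$\bar Y(t+\kappa)=F(\bar Y(t))+\kappa\big(\bar V(t)+O(\sigma)\big),\qquad \bar\rho(t-\kappa)=\big(F'(\bar Y(t))+O(\kappa\sigma)\big)\bar\rho(t).\tag{18}$$

The samples of $Y,V,\rho$ are such a triple, with $\sigma=\kappa$. Let $t_0$ be the lattice point nearest $\tau$, and let $[\zeta-\bar V]_{\mathbb R}\le\theta$ be small. There are then orbits $y^-=\bar Y+z$ for $t\le t_0$ and $y^+=\bar Y+z$ for $t\ge t_0$, determined respectively by

$$\bar\rho(t-\kappa)z(t)=\kappa\sum_{s<t}\bar\rho(s)R(s),\qquad \bar\rho(t-\kappa)z(t)=-\kappa\sum_{s\ge t}\bar\rho(s)R(s),\tag{19}$$

where $R=\zeta-\bar V+(1+O(\kappa))z^2+O(\sigma)$. In each sum $\bar\rho(s)/\bar\rho(t)\le Ce^{-|s-t|}$. The equations are therefore contractions, and $|z|\le C(\theta+\sigma)$. The splitting of the two orbits is

$$d=\bar\rho(t_0-\kappa)\,\big(y^-(t_0)-y^+(t_0)\big)=(\bar\rho,R).\tag{20}$$

It is a smooth function of $\zeta$, with exponentially decaying dependence on distant times. Two further properties follow.

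(d) *There are no two disjoint passages for this forcing, and there is none if $d<0$.*

A passage starts below $y^\pm$, and these orbits are bounded by $2$. It must therefore straddle $t_0$. If $d<0$, it stays below $y^-$ up to $t_0$ and below $y^+$ afterwards, so it never reaches $M$.

(e) *If a supersolution $y$ is bounded by $M$ on $[t_0-T,t_0+T]$, then $d\le Ce^{-T}$.*

By convexity, $(y-y^\pm)(t+\kappa)\ge F'(y^\pm(t))\,(y-y^\pm)(t)$. Iterating on the two sides gives $y^-(t_0)-Ce^{-T}\le y(t_0)\le y^+(t_0)+Ce^{-T}$.

We can now construct the optimal orbit of the map. Take a minimizing sequence for $m$ at fixed small $\kappa$. By (b), the Cauchy–Schwarz inequality and the uniqueness of $\phi$, its members lie within $o(1)$ of $K_\kappa\rho$ in $\|\cdot\|_\kappa$ after lattice shifts. They have $d\ge0$ by (d), and so does a weak limit $\bar V$.

By (a) and (e), every nearby forcing with $d>0$ produces a burst. The gradient of $d$ is the positive solution of the adjoint equation along $y^\pm$, and it does not vanish on the Cameron–Martin space. Hence $\|\bar V\|_\kappa=m$ and $d(\bar V)=0$. Lagrange's rule gives an exact solution of Eq. (18), with $\sigma=0$, such that

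$$\bar V=K_\kappa\bar\rho,\qquad (\bar\rho,\bar V)=m^2.$$

This triple converges to $Y,V,\rho$. Multiplying $X$ and $u$ by $m$, and $\bar\rho$ by $m^{-2}$, we may assume that $m=1$ and $u^2=2\Phi/D$.

The lattice breaks the translation symmetry of this orbit, but only weakly. Suppose that the difference quotients of $\bar Y$ are bounded up to order $j$. By Eq. (18), those of $\bar\rho$ up to order $j+1$ are $O(\bar\rho)$. For $H\ge1/2$, the ratio of spectra in Eq. (7) is at most $C|\omega|^{1/4}$ when $|\omega|\ge1$. The Cauchy–Schwarz inequality in $\omega$ then bounds the $j$th difference quotient of $\bar V$, and Eq. (18) bounds the $(j+1)$th of $\bar Y$.

By induction, $\bar Y$ and $\ln\bar\rho$ have smooth interpolants whose derivatives are bounded uniformly in $\kappa$ up to any prescribed order. For real $\tau$, let $Y_\tau$ and $\rho_\tau$ be the lattice samples of $\bar Y(\cdot-\tau)$ and $\bar\rho(\cdot-\tau)$, and put $V_\tau=K_\kappa\rho_\tau$. Their residuals in Eq. (18) have bounded $\tau$-derivatives and vanish for $\tau\in\kappa\mathbb Z$. By Rolle's theorem they are $O(\kappa^n)$, for any prescribed $n$.

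Put $Z(\tau)=(X,\rho_\tau)$. The same argument gives $\mathrm{Var}\,Z=1+O(\kappa^n)$ and $\mathrm{Cov}(Z,Z')=O(\kappa^{n-1})$, while $\mathrm{Var}\,Z'\to\lambda$.

Assume now that $D\ge|\epsilon|^k$ for some fixed $k$, and choose $n$ so that $\kappa^{n-1}\le u^{-5}$. Errors of this size change $u^2d$ by $o(1)$. They change the density of $(Z,Z')$, in the range used below, by a factor $1+o(1)$. We do not display them. Gaussian regression at time $\tau$ gives

$$X=ZV_\tau+Z'U_\tau+\eta,$$

where $U_\tau$ is bounded, $Z,Z',\eta$ are independent, and $\eta$ obeys Eq. (8).

Fix a small $\theta$, to be sent to zero last. Call $\tau$ a *center* if $[\zeta-V_\tau]_*\le\theta$. Call an event *negligible* if its probability is at most $e^{-(1/2+c)u^2}$ for some $c>0$. By Eq. (11), a negligible event contributes $o(e^{-u^2/2})$ to $EN$.

We show that, outside a negligible event, $N\ge1$ implies a center in $[-L-2,L+2]$. By compactness and uniqueness, $(X,\psi^2)$ has variance at most $1-c(\delta)$ for unit $\psi$ at distance at least $\delta$ from all $\pm\phi(\cdot-\tau)$. By Borell–TIS, it is negligible that the function supplied by (b) is of this kind.

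Otherwise, on $[\zeta]_*\le\Lambda$, we have $Z(\tau)\ge(1-C\delta)u$ at a point of a grid of mesh $\delta$. For each grid point, independence and Eq. (8) give

$$P\big(Z\ge(1-C\delta)u,\ [X-ZV_\tau]_*>\theta u/2\big)\le e^{-(1-C\delta)^2u^2/2-c\theta^2u^2}.$$

This is negligible for $\delta\ll\theta^2$, as is the event $Z>(1+c\theta)u$. A union bound over the polynomially many grid points finishes the argument.

Given a center $\tau_0$, we have $Z(\tau)/u=r(\tau-\tau_0)+O(\theta)$ on $|\tau|\le2L$, together with two derivatives. Here $r(\tau)=(V,\rho(\cdot-\tau))$ satisfies $r(0)=1$, $r''(0)=-\lambda$ and $r(\tau)\le1-c\min(1,\tau^2)$. Hence $Z''=-\lambda u(1+O(\sqrt\theta))$ within distance $O(\sqrt\theta)$ of $\tau_0$. In that neighborhood the set $\{|Z'|\le\theta\}$ lies within $O(\theta)$ of $\tau_0$ and has length

$$\big(1+O(\sqrt\theta)\big)\frac{2\theta}{\lambda u}.\tag{21}$$

Consider any $\tau$ with $|\tau|\le2L$, $|Z'|\le\theta$ and $[\zeta-V_\tau]_*\le C\theta$. Apply Eq. (19) to the forcing that equals $\zeta$, or $\zeta+\gamma$, on $[-3L,3L]$ and $V_\tau$ outside. Neither the truncation nor a margin $\gamma=o(u^{-2})$ changes $u^2d$ by more than $o(1)$.

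Let $z_\eta$ be given by Eq. (19) with $R=\eta$, and put $Q=(\rho_\tau,z_\eta^2)$. The contraction also holds with the weight $1+|t-\tau|$. Thus $z$ differs from its linear part by $O(\theta)[\zeta-V_\tau]_\tau(1+|t-\tau|)$. In Eq. (20), every quadratic term containing $Z/u-1$ is $O(\theta)|Z/u-1|$. We obtain

$$u^2d=(1+O(\theta))\,u(Z-u)+Q+O(\theta)\big(1+[\eta]_\tau^2\big).\tag{22}$$

Put $\Theta=C\theta(1+[\eta]_\tau^2)$ with $C$ large, and note that $Q=O([\eta]_\tau^2)$. By (d), a passage requires $u(u-Z)\le Q+\Theta$. Conversely, $u(u-Z)\le Q-\Theta$ gives $d\ge\theta u^{-2}$. By (a) and (e), every orbit then bursts within distance $L_0$ of $\tau$.

For every real $s$,

$$P\big(u(u-Z)\le s\big)\le\frac{e^{-u^2/2}}{u\sqrt{2\pi}}\,e^{s}.$$

This is asymptotically an equality for bounded $s$, even with the restriction $|Z-u|\le1$. Outside a negligible event, $N\le1$ by (d), and a passage makes the conditions $|Z'|\le\theta$ and $u(u-Z)\le Q+\Theta$ hold on a set of $\tau$ of the length (21). Integrating over $\tau$ and using independence gives

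$$\frac{EN}{2L}\le\big(1+O(\sqrt\theta)\big)\,\frac{\lambda u}{2\theta}\cdot\frac{2\theta}{\sqrt{2\pi\lambda}}\cdot\frac{e^{-u^2/2}}{u\sqrt{2\pi}}\,\sup_\tau Ee^{Q+\Theta}.\tag{23}$$

For the lower bound, consider the times $|\tau|\le L-L_0$ at which

$$|Z'|\le\theta,\qquad |Z-u|\le1,\qquad [\eta]_*\le\theta u,\qquad u(u-Z)\le Q-\Theta.$$

Any such time forces a burst in $J$. Two such times satisfy $r(\tau-\tau')\ge1-C\theta$, so together all these times occupy at most the length (21). Since $P([\eta]_*\le\theta u)\to1$, the left side of Eq. (10) is bounded below by an expression of the form (23), with $\inf_\tau Ee^{Q-\Theta}$ as its last factor.

It remains to evaluate these expectations. The variable $Q$ is the squared $L^2$ norm of the Gaussian function $\sqrt{\rho_\tau}\,z_\eta$. After translation by $\tau$, its covariance kernel converges by Eq. (7) and is bounded by $Ce^{-(|t|+|t'|)/2}$. Its eigenvalues and their sum therefore converge, uniformly in $\tau$, to those of the continuum problem.

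In that problem, $w\mapsto\phi\,(w/\phi)'$ is an isometry from $\mathcal W$, with the form $\mathcal L$, onto $L^2$. Moreover $(\eta,\phi w)=-(\phi z_\eta,\phi\,(w/\phi)')$. So $Q=\sum_j(\eta,\phi w_j)^2$, where the $w_j$ are the $\mathcal L$-orthonormal eigenfunctions of Eq. (14).

The term $j=0$ has been removed by the regression on $Z'$. The remaining Gaussians are independent, with variances $q_j/2$. Thus $\sum q_j<\infty$, $\Delta>0$, and

$$Ee^{sQ}\to\prod_{j\ge1}(1-sq_j)^{-1/2}\qquad(s<1/q_1).$$

Since $q_1<1$, Hölder's inequality and Eq. (8) give the uniform integrability used above. They also show that $Ee^{Q\pm\Theta}\to\Delta^{-1/2}$ when $\theta\to0$ is taken last. We have proved that, **for Gaussian noise with $1/2\le H<1$, and $D\ge|\epsilon|^k$ with any fixed $k$,**

$$\langle l\rangle\sim\frac{A_H}{\sqrt{a|\epsilon|}}\,e^{\Phi/D},\qquad A_H=2\pi\sqrt{\Delta/\lambda}.\tag{24}$$

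The constants can be evaluated for $H=1/2$. Eq. (13) is then local, with the unique positive even solution $\phi=\sqrt{3/8}\,\mathrm{sech}\,t$. This gives $v^2=3/16$, $V=2\,\mathrm{sech}^2t$ and $\lambda=4/5$. Eq. (14) becomes a Pöschl–Teller problem, with $q_j=4/[(j+1)(j+4)]$. Therefore

$$\Delta=\prod_{j\ge1}\frac{j(j+5)}{(j+1)(j+4)}=\frac15,\qquad A_{1/2}=\pi,\qquad c_{1/2}=\frac43,$$

in agreement with Eq. (1).

We now apply the analysis to fractionally integrated noise, which need not be Gaussian. Let

$$\xi_n=\sum_{j\ge0}\Gamma_j\chi_{n-j},\qquad \sum_j\Gamma_jz^j=(1-z)^{1/2-H}B(z),\qquad \tfrac12\le H<1.$$

Here $B$ has real coefficients, is analytic on the closed unit disk, and has $S_0=B(1)^2>0$. The $\chi_n$ are independent and identically distributed, with mean $0$, variance $1$, and $Ee^{c|\chi_n|}<\infty$. The spectrum is $S_0|\omega|^{1-2H}(1+O(\omega^2))$.

First we make the action explicit, returning to the original normalization of $X$. For this spectrum $K_\kappa=K+O(\kappa)$ on smooth, exponentially decaying functions. Inserting $h=(1+C\kappa)K_\kappa\rho$ in Eq. (20), with the continuum triple as reference, gives $d>0$ for large $C$. Hence $m\le1+O(\kappa)$.

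Conversely, Eq. (18) and an integration by parts give $m^2=(\bar\rho,\bar V)=\|\sqrt{\bar\rho}\|^2+O(\kappa)$. By Eq. (5), $m^2=(\bar\rho,K_\kappa\bar\rho)\le m^4+O(\kappa)$. Thus $\Phi=\Phi_0(1+O(\kappa))$, which settles the Gaussian case when $\kappa u^2\to0$.

For general $\chi_n$ we use the Komlós–Major–Tusnády theorem [25]. It couples their partial sums to Gaussian ones so that, for all $n$ and $x$, the largest discrepancy up to time $n$ exceeds $C\ln n+x$ with probability at most $Ce^{-cx}$. Apply it on both half-lines and sum over dyadic $n$. Outside an event of probability $e^{-u^2}$, the discrepancy at every time $j$ is then at most $C(u^2+\ln(2+|j|))$.

For $H>1/2$ we have $\Gamma_j=O(j^{H-3/2})$ and $\Gamma_{j+1}-\Gamma_j=O(j^{H-5/2})$, while for $H=1/2$ the coefficients decay exponentially. In both cases, with $\Gamma_j=0$ for $j<0$,

$$\sum_j|\Gamma_{j+n}-\Gamma_j|\le Cn^{H-1/2}.$$

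A weight $\ln(2+|j|)$ in this sum costs a further factor $\ln(2+n)$. Let $\zeta^G$ be the coupled Gaussian forcing. Summation by parts gives, on all intervals $I\subset[-3L,3L]$ of length at most one,

$$\Big|\int_I(\zeta-\zeta^G)\Big|\le\gamma'=C\sqrt\kappa\,\frac{u^2+\ln\kappa^{-1}}{u}.$$

If $\sqrt\kappa\,u^3\to0$, then $\gamma'=o(u^{-2})$.

Define $y_1$ by $y_1(t+\kappa)=(1-\kappa)y_1(t)+\kappa(\zeta-\zeta^G)(t)$ and $y_1(-3L)=0$, so that $|y_1|\le C\gamma'$. If $y$ is a bounded orbit for $\zeta$, then $y-y_1$ is an orbit for $\zeta^G+O(\gamma')$. Passages for $\zeta$ between the levels $\mp(M+1)$ therefore give passages for $\zeta^G$ with margin $o(u^{-2})$. Likewise, bounded orbits give supersolutions for $\zeta^G-C\gamma'$, to which (e) applies.

Neither change affects Eq. (22), and (a) uses only a bound on the primitive of the forcing. Finally, the moments of $N$ remain polynomially bounded, by Eq. (11), Rosenthal's inequality and Kolmogorov's continuity criterion. Both bounds in Eq. (10) therefore carry over. **For this class of noises,**

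$$\langle l\rangle\sim\frac{A_H}{\sqrt{a|\epsilon|}}\exp\Big\{\frac{c_H\,a^{H-1}|\epsilon|^{1+H}}{S_0D}\Big\}\tag{25}$$

**whenever the exponent tends to infinity and is $o(|\epsilon|^{-1/6})$. For Gaussian $\chi_n$ it suffices that the exponent tend to infinity and be $o(|\epsilon|^{-1/2})$.**

At $H=1/2$, Eq. (25) proves Eq. (1) for the map, with $D$ replaced by $S_0D$. This holds for every reinjection rule and includes uniformly distributed noise. For $H\ne1/2$ no constant rescaling of $D$ restores Eq. (1), because the two barriers differ by a factor of order $|\epsilon|^{H-1/2}$.

In conclusion, the scaling of the laminar length in the closed channel is set by the noise spectrum at the frequency $\sqrt{a|\epsilon|}$. The power $3/2$ is the case $H=1/2$ of the power $1+H$. For $H\ge1/2$ the prefactor keeps the form $|\epsilon|^{-1/2}$, with a constant that does not depend on the higher terms of the map, the reinjection or the rest of the spectrum. For $H\ne1/2$ the constants are defined by Eqs. (5) and (17) and have not been evaluated in closed form. For $H<1/2$ only the exponent is proved, since our uniqueness argument needs a decreasing covariance kernel.
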